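# A short proof of back flow for the unsteady Prandtl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu proved two facts about monotone solutions of the two-dimensional unsteady Prandtl equation under an adverse pressure gradient. The shear can first vanish only on the wall, and it does vanish there if a certain integral of the initial data is large. We give a short, self-contained proof in the physical variables, with no Crocco transformation and no blow-up argument. Back flow follows from one integration of the momentum equation and a bound on the shear that is independent of the data. The proof also gives an explicit back flow criterion that applies to data for which the Wang–Zhu integral is arbitrarily small.

## 1. Introduction

### Setting

On $Q=[0,T)\times[0,L]\times[0,\infty)$ consider

$$
\begin{cases}
u_t+uu_x+vu_y=u_{yy}-p,\qquad u_x+v_y=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U(t,x),\\
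u|_{t=0}=u_0(x,y),\qquad u|_{x=0}=u_1(t,y).
\end{cases}
\tag{1}
$$

Here $p=\partial_xP=-(U_t+UU_x)$ is the pressure gradient. The hypotheses are those of [1]:

$$
U\in C^1,\quad U>0,\quad p>0\quad\text{on }[0,T]\times[0,L];
\qquad
\partial_yu_0>0,\quad \partial_yu_1>0\quad\text{for }y\ge0.
\tag{H}
$$

Write $\omega=u_y$ for the shear, and $Q_\tau=Q\cap\{t\le\tau\}$ for $0<\tau<T$.

As in [1], we work with a given classical solution on $Q$. This means that $u$, $v$ and the derivatives in (1) are continuous on $Q$, that $\omega_t,\omega_x,\omega_{yy}$ are continuous where $t,x,y>0$, and that

$$
u\to U,\quad \omega\to0\quad\text{as }y\to\infty,\quad\text{uniformly in each }Q_\tau .
\tag{2}
$$

These conditions spell out the setting of [1] in physical variables. There $w=\omega/U$, as a function of $(t,x,\eta)$ with $\eta=u/U\in[0,1]$, is a classical solution of a second-order equation with $w|_{\eta=1}=0$. For a monotone solution, $u\to U$ uniformly by Dini's theorem, so this boundary condition gives (2).

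**Theorem (Wang–Zhu [1, Theorem 1.1]).** *Assume (H), and let $(u,v)$ be a classical solution of (1).*

**(a)** *Either $\omega>0$ throughout $Q$, or there is a first time $t^*\in(0,T)$ at which $\omega$ vanishes, and all its zeros at that time are on the wall. More precisely, in the second case*

$$
\omega>0\ \text{ for }t<t^*,\qquad \omega(t^*,x,y)>0\ \text{ for }y>0,
$$

*and for some $x^*\in(0,L]$,*

$$
u_y(t^*,x^*,0)=0,\qquad u_{yy}(t^*,x^*,0)>0 .
$$

**(b)** *There is a constant $C_*>0$, depending only on $L,T,U,p$, such that the second case occurs whenever*

$$
G(u_0):=\int_0^L\!\!\int_0^\infty
\frac{(L-x)^{3/2}\,\partial_yu_0}{\sqrt{(\partial_yu_0)^2+u_0^2}}\,dy\,dx\ \ge\ C_* .
$$

### Previous work

Local solvability for monotone data is due to Oleinik; see [2], and [3, 4] for energy methods. Xin and Zhang [5] constructed global weak solutions for $p\le0$. Jia, Lei and Yuan [6] recently obtained global classical solutions for constant $U$. For steady separation under an adverse pressure gradient, see [7, 8].

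The theorem above is also recorded in the survey [9, Theorem 1.1.63]. The only earlier proof I know is the original one, which works in Crocco variables.

- For (a), it first bounds $w$ from above. It then compares $w$ with a barrier that is constructed and checked on three separate intervals.
- For (b), it derives the equation for $(w^2+\eta^2)^{-1/2}$ and estimates four weighted integrals. This gives a cubic differential inequality for a Lyapunov functional, which must blow up.

### What is new

We keep the barrier strategy of [1] for (a). In physical variables, one explicit barrier suffices and no upper bound is needed.

For (b) we use a different mechanism. Choose a threshold speed $k(t,x)$ that falls to zero at the final time and at the outlet, but falls more slowly than the pressure decelerates the fluid. In a monotone flow, the total momentum deficit $\iint(k-u)_+$ can decrease only through the viscous stress on the curve $u=k$. That stress has a bound independent of the data. Since the final deficit is zero, the initial deficit cannot have been large.

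This gives a new criterion for back flow (Proposition 3), from which (b) follows by a pointwise inequality.

The tools are classical. The shear bound uses Bernstein's method. The integration is von Kármán's momentum integral [10] with $U-u$ replaced by $(k-u)_+$, a truncation familiar from Kruzhkov's entropies [11]. Maximum principles for $\omega$ in physical variables also appear in [4]. No result from the references is used in the proofs.

## 2. The first zero lies on the wall

Put

$$
D=\partial_t+u\partial_x+v\partial_y,\qquad \mathcal L=D-\partial_y^2 .
$$

The momentum equation, its $y$-derivative, and its restriction to the wall read

$$
\mathcal Lu=-p,\qquad \mathcal L\omega=0,\qquad \omega_y|_{y=0}=p .
\tag{3}
$$

We need only the following form of the maximum principle.

> **(MP)** Suppose $u\ge0$ on $Q_\tau$. If $f$ attains its minimum over $Q_\tau$ at a point with $t,x,y>0$, then $\mathcal Lf\le0$ there. At such a maximum, $\mathcal Lf\ge0$.

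Indeed, at such a minimum $f_t\le0$, $f_x\le0$, $f_y=0$ and $f_{yy}\ge0$. This includes points with $t=\tau$ or $x=L$.

**Lemma 1.** *If $u\ge0$ and $\omega|_{y=0}\ge0$ in $Q_\tau$, then $\omega>0$ in $Q_\tau\cap\{y>0\}$.*

*Proof.* Fix $\mu>0$ and let $s=\sin\mu y$. Define a $C^2$ function by $\phi=e^{-Nt}s^3$ for $y\le\pi/\mu$ and $\phi=0$ for $y\ge\pi/\mu$. For $y\le\pi/\mu$, the inequality $3vss'\le 6s'^2+\frac38v^2s^2$ gives

$$
e^{Nt}\mathcal L\phi=s\left[(3\mu^2-N)s^2+3vss'-6s'^2\right]
\le s^3\left(3\mu^2+\tfrac38v^2-N\right).
$$

Since $v$ is bounded on compact sets, we can fix $N>0$ so that $\mathcal L\phi\le0$ on $Q_\tau$. By (H), we can also fix $\varepsilon>0$ so that $\omega\ge\varepsilon\phi$ on the faces $t=0$ and $x=0$.

For $\delta>0$ let $f=\omega-\varepsilon\phi+\delta t$. Then $\mathcal Lf\ge\delta>0$, and $f\ge0$ on the faces $t=0$, $x=0$ and $y=0$. If $f$ were negative somewhere, then by (2) it would attain a negative minimum, contradicting (MP). Letting $\delta\to0$ gives $\omega\ge\varepsilon\phi>0$ for $0<y<\pi/\mu$. Since $\mu$ is arbitrary, the lemma follows. ∎

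**Proof of (a).** Let

$$
a(t,x,y)=\int_0^1\omega(t,x,\theta y)\,d\theta .
$$

This continuous function equals $u/y$ for $y>0$ and equals $\omega$ on the wall. It is positive at $t=0$ and at $x=0$. By (2), its zeros in each $Q_\tau$ form a compact set.

If $a$ has no zero, then $a>0$, and Lemma 1 gives $\omega>0$ throughout $Q$.

Otherwise $a$ has a zero at a first time $t^*\in(0,T)$. Then $a>0$ for $t<t^*$, and $a\ge0$ on $Q_{t^*}$. By Lemma 1, $\omega>0$, and hence $a>0$, on $Q_{t^*}\cap\{y>0\}$. So the zero is a wall point $(t^*,x^*,0)$ with $x^*>0$. On the wall $\omega=a$, so $\omega$ vanishes at this point and is positive for $t<t^*$. Finally, $u_{yy}(t^*,x^*,0)=p(t^*,x^*)>0$ by (3). ∎

The function $a$ serves only to show that a first time exists. If this is assumed, as in [1], then $\omega\ge0$ on $Q_{t^*}$ and Lemma 1 applies directly. In that case (2) is not needed, because $f\ge0$ for $y\ge\pi/\mu$.

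## 3. Back flow occurs

Fix $\tau\in(0,T)$. With extrema taken over $[0,T]\times[0,L]$, set

$$
M=\max U,\qquad \Lambda=L+M\tau,\qquad
c=\min\left\{\frac{\min p}{\Lambda},\ \frac{\min U}{2\tau L}\right\}.
$$

Note that if $\omega>0$ on $Q_\tau$, then $0\le u\le M$ there.

**Lemma 2.** *If $\omega>0$ on $Q_\tau$, then $tx\,\omega^2\le\Lambda M^2$ on $Q_\tau$.*

*Proof.* Let $Z=tx\,\omega^2+\Lambda u^2$. By (3) and $x+tu\le\Lambda$,

$$
\mathcal LZ=(x+tu-2\Lambda)\,\omega^2-2tx\,\omega_y^2-2\Lambda pu<0 .
$$

Suppose $Z>\Lambda M^2$ somewhere. By (2), $Z$ then attains its maximum over $Q_\tau$, necessarily at a point with $tx>0$. This point is not on the wall, because there $Z_y=2tx\,\omega p>0$. This contradicts (MP). ∎

**Proposition 3.** *If $\omega>0$ on $Q_\tau$, then*

$$
\int_0^L\!\!\int_0^\infty\big(c\tau(L-x)-u_0\big)_+\,dy\,dx\ \le\ 4M\sqrt{\tau L\Lambda}.
\tag{4}
$$

*Consequently, if (4) fails, the second case of (a) occurs with $t^*\le\tau$.*

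*Proof.* Let

$$
k=c(\tau-t)(L-x),\qquad g=(k-u)_+ .
$$

Since $0\le k\le\frac12\min U$, there is a unique height $h(t,x)\ge0$ at which $u=k$, and $h$ is bounded by (2). Thus $g$ is Lipschitz and is positive exactly where $y<h$. It vanishes at $t=\tau$ and at $x=L$.

By the choice of $c$,

$$
Dk=-c\,\big[(L-x)+u(\tau-t)\big]\ge-c\Lambda\ge-p .
$$

As $Du=\omega_y-p$, it follows that $D(k-u)\ge-\omega_y$. Using $u_x+v_y=0$, we obtain

$$
g_t+(ug)_x+(vg)_y\ \ge\ -\omega_y\,\mathbf 1_{\{y<h\}}\qquad\text{a.e. in }Q_\tau .
$$

Integrate over $Q_\tau$, recalling that $v=0$ on the wall:

$$
\int_0^L\!\!\int_0^\infty g|_{t=0}\,dy\,dx
+\int_0^\tau\!\!\int_0^\infty (ug)|_{x=0}\,dy\,dt
\ \le\
\int_0^\tau\!\!\int_0^L\big[\omega(t,x,h)-\omega(t,x,0)\big]\,dx\,dt .
$$

Now $ug\ge0$ and $\omega(t,x,0)>0$. So Lemma 2 gives

$$
\int_0^L\!\!\int_0^\infty g|_{t=0}\,dy\,dx
\le\int_0^\tau\!\!\int_0^L\frac{M\sqrt\Lambda}{\sqrt{tx}}\,dx\,dt
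=4M\sqrt{\tau L\Lambda}.
$$

This is (4). The last assertion follows from (a). ∎

**Proof of (b).** Take $\tau=T/2$ and suppose that $\omega>0$ on $Q_\tau$. Put

$$
k_0=c\tau(L-x),\qquad F=\frac{\partial_yu_0}{\sqrt{(\partial_yu_0)^2+u_0^2}} .
$$

Since $0\le F\le1$ and $u_0F\le\partial_yu_0$,

$$
k_0F=(k_0-u_0)F+u_0F\le(k_0-u_0)_++\partial_yu_0 .
$$

Integrate this inequality, using (4) and $\int_0^\infty\partial_yu_0\,dy\le M$. As $(L-x)^{3/2}\le\sqrt L\,k_0/(c\tau)$, we get

$$
G(u_0)\le\frac{\sqrt L}{c\tau}\Big(4M\sqrt{\tau L\Lambda}+ML\Big).
\tag{5}
$$

Let $C_*$ be any number larger than the right side of (5). That expression depends only on $L$, $T$, $\min U$, $\max U$ and $\min p$. If $G(u_0)\ge C_*$, then $\omega$ cannot be positive throughout $Q_\tau$. Hence the second case of (a) occurs, with $t^*\le T/2$. ∎

This completes the proof of the theorem.

## 4. The new criterion covers further data

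The last proof shows that $G(u_0)\ge C_*$ forces (4) to fail. On the other hand, (4) can fail while $G(u_0)$ is arbitrarily small.

Fix $\theta>0$ with $2\theta M<c\tau L$; in particular $\theta<1/4$. For $n\ge2$, let $u_0$ be any initial profile with $\partial_yu_0>0$ such that, for every $x$,

$$
\frac{u_0(x,y)}{U(0,x)}=\theta,\quad \theta e^{1/n},\quad e^{-1/n}
\qquad\text{at}\qquad y=\frac1n,\quad n,\quad n+\frac1n,
$$

respectively. Use $F\le1$ on $[0,\frac1n]$ and $[n,n+\frac1n]$, and use $F\le\partial_y\log u_0$ on the other two intervals. This gives $\int_0^\infty F\,dy\le4/n$, so $G(u_0)\to0$ as $n\to\infty$.

However, $u_0\le2\theta M$ for $y\le n$. The left side of (4) is therefore at least

$$
n\int_0^L\big(c\tau(L-x)-2\theta M\big)_+\,dx ,
$$

which tends to infinity. For large $n$, Proposition 3 thus gives back flow by time $\tau$ for any classical solution with these data. No condition of the form $G(u_0)\ge C$ with a fixed $C>0$ covers this family.
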